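\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Fk}{\mathcal F}
\newcommand{\Fb}{\overline{\mathcal F_\nu}}
\newcommand{\Ct}{\mathcal C_\theta}
\newcommand{\Nt}{\mathcal N_\theta}
\newcommand{\Bk}{\mathcal B}
\newcommand{\nh}{\widehat\nu}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\dimh}{\dim_{\mathrm H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Spectra of self-similar measures as multipliers]
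{Spectra of self-similar measures as multipliers on the circle:
countability and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the closure of the set of Fourier
coefficients of a self-similar measure on the line is countable. We
also compute its Hausdorff dimension, which is always $0$, $1$ or $2$.
No assumption is made on the contraction ratios, the weights or the
overlaps. In particular, the closure is countable whenever the convex
hull of the support is $[0,1]$. For the Bernoulli convolution
$\mu_\theta$ with a Pisot parameter $\theta\ne2$, Sidorov and Solomyak
proved that $\overline{\{\widehat{\mu_\theta}(rn):n\in\Z\}}$ is
countable for $r\in\Q(\theta)$ and contains an interval for a.e.\ $r$.
We treat every $r>0$. The set is countable if and only if $\theta^n/r$
has countably many limit points modulo one, which happens for a
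continuum of values of $r$. It contains an interval if and only if
these limit points generate the circle group.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Borel probability measure $\nu$ on $\R$ acts on functions on
$S^1=\R/\Z$ by $T_\nu f=\nu*f$. Write $e(x)=e^{2\pi ix}$,
$\nh(t)=\int e(tx)\,d\nu(x)$ and
\[
\Fk_\nu=\{\nh(n):n\in\Z\}.
\]
The spectrum of $T_\nu$ in $L^2(S^1)$ is $\Fb$. By a theorem of Sarnak
\cite{Sar},
\begin{equation}\label{spec}
\operatorname{sp}(T_\nu,L^p)=\Fb,\qquad 1<p<\infty,
\end{equation}
provided $\Fb$ has zero capacity, in particular when it is countable.
(Finite sets are regarded as countable.)

Sarnak proved countability for the middle-thirds Cantor measure and
asked about the Bernoulli convolutions $\mu_\theta$, given by
\[
\widehat{\mu_\theta}(t)=\prod_{k\ge0}\cos(2\pi\theta^{-k}t),
\]
when $\theta$ is an irrational Pisot number. The answer is due to
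Sidorov and Solomyak \cite[Theorems~1.1 and~1.3]{SS}. They showed that
for a Pisot number $\theta\neq2$ the set
\[
\Sigma_r=\overline{\{\widehat{\mu_\theta}(rn):n\in\Z\}}
\]
is countable for all positive $r\in\Q(\theta)$, whereas for a.e.\ $r>0$
its limit points fill an interval. To our knowledge, this has remained
the best result on the problem. It leaves the other values of $r$
undecided, and its proof depends on the infinite product.

In this paper we consider all self-similar measures on the line, at
every scale and in every position. Thus, let
\[
\nu=\sum_ip_i\,\nu\circ f_i^{-1},\qquad f_i(x)=\lambda_ix+a_i,
\]
where the sum is finite, $0<|\lambda_i|<1$, $p_i>0$ and $\sum p_i=1$.
Let $u_i$ be the fixed point of $f_i$. We exclude Dirac masses and
number the maps so that $u_1\ne u_2$.

If $\nu$ is a {\em Rajchman measure}, that is, $\nh(t)\to0$ as
$|t|\to\infty$, then $\Fb$ is trivially countable. Otherwise there are
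a Pisot number $\theta$ and positive integers $l_i$ such that
\begin{equation}\label{lattice}
|\lambda_i|=\theta^{-l_i},\qquad \gcd(l_1,l_2,\dots)=1.
\end{equation}
This is due to Li and Sahlsten \cite{LS} and Br\'emont \cite{Br}; see
also Varj\'u and Yu \cite{VY}, and Rapaport \cite[Theorem~1.5]{Ra} for
ratios of either sign.

For $\xi\in\R^d$ let $E(\xi)\subset\R^d/\Z^d$ be the set of
subsequential limits of $\theta^n\xi\bmod\Z^d$ as $n\to+\infty$. Put
\begin{align*}
\Ct&=\{\xi\in\R:E(\xi)\text{ is countable}\},\\
\Nt&=\{\xi\in\R:E(\xi)\text{ has upper box dimension }0\}.
\end{align*}
Both sets are vector spaces over $\Q(\theta)$ and contain this field
(see Section~\ref{sec:red}). The position of $\nu$ relative to the
integers is recorded by the two numbers
\begin{equation}\label{xi}
\xi_1=\frac1{u_2-u_1},\qquad \xi_2=\frac{u_1}{u_2-u_1}.
\end{equation}

\begin{thm}\label{main}
Let $\nu$ be a self-similar measure which is not Rajchman, and let
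$\theta,\xi_1,\xi_2$ be given by (\ref{lattice}) and (\ref{xi}). Then
\begin{enumerate}
\item $\Fb$ is countable if and only if $\xi_1,\xi_2\in\Ct$;
\item $\dimh\Fb$ equals the dimension over $\Q$ of the $\Q$-span of
$\xi_1,\xi_2$ in $\R/\Nt$; in particular, it is $0$, $1$ or $2$;
\item $\Fb$ has non-empty interior in $\C$ if $E(\xi_1,\xi_2)$
generates the group $\R^2/\Z^2$, and has zero area otherwise.
\end{enumerate}
\end{thm}

Here and below, groups are generated algebraically, without taking
closures. Note that the weights $p_i$ do not enter the three criteria.

\begin{cor}\label{cor}
Let $\nu$ be any self-similar measure such that the two extreme points
of its support belong to the field generated by the $\lambda_i$; for
instance, they may be $0$ and $1$. Then $\Fb$ is countable, and
(\ref{spec}) holds.
\end{cor}

The corollary already contains the countability of $\Sigma_r$ for
$r\in\Q(\theta)$. For the remaining $r$ we have the following.

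\begin{thm}\label{bern}
Let $\theta\ne2$ be a Pisot number and let $r>0$. Then
\begin{enumerate}
\item $\Sigma_r$ is countable if and only if $1/r\in\Ct$;
\item $\dimh\Sigma_r=0$ if $1/r\in\Nt$, and $\dimh\Sigma_r=1$
otherwise;
\item $\Sigma_r$ contains an interval if $E(1/r)$ generates $S^1$, and
has zero length otherwise.
\end{enumerate}
\end{thm}

\begin{rmk}
It is explained in \cite[Section~5]{SS}, on the basis of \cite{Ch} and
\cite{GHR}, that (\ref{spec}) holds for all scaled copies of
$\mu_\theta$. So Theorem~\ref{bern} describes their spectrum in every
$L^p$, $1<p<\infty$.
\end{rmk}

One would also like to know how large the two exceptional spaces are.

\begin{thm}\label{size}
For every Pisot number $\theta$ we have
$\Q(\theta)\subsetneq\Ct\subsetneq\Nt$. The set $\Ct$ has the
cardinality of the continuum, and $\dimh\Nt=0$.
\end{thm}

Thus $\Sigma_r$ is countable for a continuum of transcendental $r$,
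and it can be uncountable of dimension zero. It has dimension one for
all $r$ outside a set of dimension zero.

\section{Proof of the countability criterion: the limit points}
\label{sec:lim}

The paper is organized as follows. In this section we find a formula
for $\Fb$. In Section~\ref{sec:red} we use it to compare $\Fb$ with the
group generated by $E(\xi_1,\xi_2)$, which proves parts (i) and (iii)
of Theorem~\ref{main}. The dimension of this group is computed in
Section~\ref{sec:dim}. The other statements are proved in
Section~\ref{sec:other}.

Fix $\nu$ as in Theorem~\ref{main}. Let $K=\Q(\theta)$, let $m$ be the
degree of $\theta$, and let $\rho<1$ be the maximum of $1/\theta$ and
the moduli of the other conjugates of $\theta$. For $x\in\R$ we write
$\|x\|$ for the distance from $x$ to $\Z$. Taking traces gives
$\|a\theta^n\|=O(\rho^n)$ for $a\in\Z[\theta]$.

The model for what follows is \cite[Lemma~3.2]{SS}. There a frequency
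at which $\widehat{\mu_\theta}$ is large is split into boundedly many
terms of very different sizes, and the product of cosines splits
accordingly. In general there is no product, and we obtain the
splitting from an identity for variances.

The measure $\nu$ has compact support and no atoms. Hence $\nh$ is
Lipschitz and real analytic, and $|\nh(t)|<1$ for $t\ne0$. For a word
$w=i_1\dots i_n$ write $p_w=p_{i_1}\cdots p_{i_n}$,
$f_{i_1}\circ\dots\circ f_{i_n}(x)=\lambda_wx+a_w$ and
\[
\Delta_w(t)=e(a_wt)\nh(\lambda_wt)-\nh(t).
\]
For $0<\delta<1$ let $W_\delta$ consist of the words which satisfy
$|\lambda_w|\le\delta$ and have no proper prefix with this property.
They also satisfy $|\lambda_w|>\lambda_*\delta$, where
$\lambda_*=\min|\lambda_i|$. If $W$ is $W_\delta$ or the set of
one-letter words, then $\sum_Wp_w=1$ and
\begin{equation}\label{ss}
\nh(t)=\sum_{w\in W}p_w\,e(a_wt)\nh(\lambda_wt).
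\end{equation}
The variance of this average is
\begin{equation}\label{var}
\sum_{w\in W}p_w|\Delta_w(t)|^2=
\sum_{w\in W}p_w|\nh(\lambda_wt)|^2-|\nh(t)|^2.
\end{equation}
Applying (\ref{ss}) with $\delta=1/|t|$ for $|t|>1$, we also get
\begin{equation}\label{kappa}
\kappa:=\sup_{|t|\ge\lambda_*}|\nh(t)|
=\max_{\lambda_*\le|t|\le1}|\nh(t)|<1.
\end{equation}

\begin{lemma}\label{lem:ray}
For every real $z\neq0$ the limit
$\Phi(z)=\lim_{n\to\infty}|\nh(\theta^nz)|$ exists. If $\Phi(z)>0$,
then $z(u_i-u_1)\in K$ for all $i$, and the sequence
$e(-u_1\theta^nz)\nh(\theta^nz)$ has finitely many limit points.
\end{lemma}

For positive ratios the first two assertions are essentially in
\cite{Br}. The comparison of two compositions with the same ratio,
followed by Pisot's theorem, is used in \cite{VY}.

\begin{proof}
For a bounded real sequence $(b_n)_{n\in\Z}$ we have
\begin{equation}\label{tel}
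\sum_{n=1}^N\Bigl(\sum_ip_ib_{n-l_i}-b_n\Bigr)=B_0-B_N,\qquad
B_N=\sum_ip_i\sum_{j=0}^{l_i-1}b_{N-j}.
\end{equation}
We shall use the following consequence twice.
\begin{itemize}
\item[$(*)$] If the series in (\ref{tel}) converges and
$b_{n-l_i}-b_n\to0$ for all $i$, then $b_n$ converges as $n\to+\infty$.
\end{itemize}
Indeed, $B_N$ converges. Since the $l_i$ have no common factor,
$b_{n+1}-b_n\to0$, so $B_N=b_N\sum p_il_i+o(1)$.

First take $b_n=|\nh(\theta^nz)|^2$. As $|\nh|$ is even, (\ref{var})
shows that the $n$th term of the series is
$\sum_ip_i|\Delta_i(\theta^nz)|^2\ge0$. The partial sums are bounded,
whence
\begin{equation}\label{l2}
\sum_{n\ge1}|\Delta_i(\theta^nz)|^2<\infty
\quad\text{for all $i$ and all $z\ne0$}.
\end{equation}
In particular $b_{n-l_i}-b_n\to0$, and $\Phi(z)$ exists by $(*)$.

Suppose that $\Phi(z)>0$. Translating $\nu$, we may assume that
$u_1=0$. Then $a_1=0$ and $a_i=(1-\lambda_i)u_i$. Put $t=\theta^nz$.
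Applying (\ref{l2}) twice, in either order, we see that each of
\[
e(a_it)\nh(\lambda_1\lambda_it),\qquad
e(\lambda_1a_it)\nh(\lambda_1\lambda_it)
\]
differs from $\nh(t)$ by a square summable sequence. Since
$|\nh(\lambda_1\lambda_it)|\to\Phi(z)>0$, it follows that
$\sum_n\|(1-\lambda_1)a_iz\theta^n\|^2<\infty$. Pisot's theorem
\cite[Chapter~VIII]{Cas} says that $\sum_n\|b\theta^n\|^2<\infty$
implies $b\in K$. Hence $a_iz$ and $u_iz$ lie in $K$.

Choose an integer $k\ge1$ with $ka_iz\in\Z[\theta]$ for all $i$. Then
\[
\nh(\lambda_it)^k=\bigl(\nh(t)+\Delta_i(t)\bigr)^k+O(\rho^n).
\]
So $\nh(\lambda_it)^k-\nh(t)^k\to0$. Moreover, as
$\sum p_i\Delta_i=0$,
\[
\sum_ip_i\nh(\lambda_it)^k-\nh(t)^k
=O\Bigl(\rho^n+\sum_i|\Delta_i(t)|^2\Bigr),
\]
which is summable in $n$. The function $\operatorname{Re}\nh^k$ is
even, so $(*)$ applies to $b_n=\operatorname{Re}\nh(\theta^nz)^k$. Both
the real part and the modulus of $\nh(\theta^nz)^k$ therefore converge,
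and $\nh(\theta^nz)$ has at most $2k$ limit points.
\end{proof}

\begin{lemma}\label{lem:split}
If $z\ne0$, $n_k\to+\infty$ and $t_k\theta^{-n_k}\to0$, then
\[
\nh(\theta^{n_k}z+t_k)-\nh(\theta^{n_k}z)\,\nh(t_k)\to0.
\]
\end{lemma}

\begin{proof}
Put $s_k=\theta^{n_k}z$ and
$\delta_k=((1+|t_k|)\theta^{n_k})^{-1/2}$. Then $\delta_kt_k\to0$ and
$\delta_k|s_k|\to\infty$. Expand $\nh(s_k+t_k)$ and $\nh(t_k)$ by
(\ref{ss}) with $W=W_{\delta_k}$. Since $\nh$ is Lipschitz, the
difference in question equals
\[
\sum_{w\in W}p_w\,e(a_wt_k)\Delta_w(s_k)+O(\delta_k|t_k|).
\]
The numbers $\lambda_ws_k$ have the form $\pm\theta^nz$, with
$n\to\infty$ uniformly in $w\in W$. So by (\ref{var}),
$\sum p_w|\Delta_w(s_k)|^2\to\Phi(z)^2-\Phi(z)^2=0$. The
Cauchy--Schwarz inequality completes the proof.
\end{proof}

Let $\mathcal Z=\{z\ne0:\Phi(z)>0\}$. For $z\in\mathcal Z$ let
$\Gamma_z$ be the set of limit points of
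\[
\bigl(\nh(\theta^nz),\ \theta^nz\bmod1\bigr),\qquad n\to+\infty,
\]
in the group $\C^*\times S^1$. Let $\Gamma$ be the semigroup generated
by all the $\Gamma_z$ and the identity $(1,0)$.

\begin{prop}\label{formula}
The set $\mathcal Z$ is non-empty, and
\[
\Fb=\{0\}\cup\{\zeta\,\nh(-x):x\in\R,\ (\zeta,x\bmod1)\in\Gamma\}.
\]
\end{prop}

\begin{proof}
Let $t_k$ be real numbers with $\nh(t_k)\to\zeta_0\ne0$, and suppose
that they are unbounded. Along a subsequence,
$t_k\theta^{-n_k}\to z$ for some $n_k\to\infty$ and
$1\le|z|\le\theta$. We may also assume that
$(\nh(\theta^{n_k}z),\theta^{n_k}z\bmod1)$ converges, say to
$(\zeta_1,x_1)$. Put $t_k'=t_k-\theta^{n_k}z$. By
Lemma~\ref{lem:split}, $\zeta_1\nh(t'_k)\to\zeta_0$. Hence
$\zeta_1\ne0$ and $z\in\mathcal Z$. As $\nu$ is not Rajchman, this
shows that $\mathcal Z\neq\emptyset$.

If the $t'_k$ are unbounded, repeat the step with them. By
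(\ref{kappa}), each step multiplies the modulus of the limit by at
least $1/\kappa$. So after finitely many steps we reach a bounded
sequence, which we may assume to converge to some $s$. We have found
$(\zeta,x)\in\Gamma$ such that $\zeta_0=\zeta\nh(s)$ and, along a
subsequence, $t_k\to x+s\bmod1$. When the $t_k$ are integers,
$x=-s\bmod1$. This proves the inclusion $\subset$.

Conversely, $0\in\Fb$ by Wiener's theorem, because $\nu$ has no atoms.
Let $(\zeta,x\bmod1)$ be the product of
$(\zeta_j,x_j)\in\Gamma_{z_j}$, $1\le j\le M$. Choose sequences
$n_{j,k}\to\infty$ realizing these limit points, with
$n_{j+1,k}-n_{j,k}\to\infty$, and put
$t_k=-x+\sum_j\theta^{n_{j,k}}z_j$. Then $\|t_k\|\to0$, and
$\nh(t_k)\to\zeta\nh(-x)$ by $M$ applications of
Lemma~\ref{lem:split}. Replacing $t_k$ by the nearest integer does not
change the limit.
\end{proof}

\section{Proof of the countability criterion: reduction to a group}
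\label{sec:red}

For $\xi,\xi'\in\R^d$ and an integer matrix $J$, compactness gives
\begin{equation}\label{E}
E(\xi+\xi')\subset E(\xi)+E(\xi'),\quad E(\theta\xi)=E(\xi),\quad
E(J\xi)=JE(\xi).
\end{equation}
In particular, $E(\xi/N)$ lies in the preimage of $E(\xi)$ under
multiplication by the integer $N\ge1$. It follows that $\Ct$ and $\Nt$
are vector spaces over $K$. They contain $K$, since $E(1)=\{0\}$.

Let $\La(\xi)\subset\R^d$ be the preimage of the group generated by
$E(\xi)$, and let
\[
V(\xi)=\bigcup_{N\ge1}N^{-1}\La(\xi)
\]
be its span over $\Q$. These groups are $\sigma$-compact and have the
same Hausdorff dimension. They are countable exactly when $E(\xi)$ is.
By Steinhaus' theorem, either both are Lebesgue null or both equal
$\R^d$. From (\ref{E}) we get
\begin{equation}\label{V}
V(\xi+\xi')\subset V(\xi)+V(\xi'),\quad V(\alpha\xi)=V(\xi),\quad
V(J\xi)=JV(\xi)
\end{equation}
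for $\alpha\in K\setminus\{0\}$ and surjective rational matrices $J$.
(For the middle identity, (\ref{E}) gives one inclusion, and
$\alpha^{-1}$ gives the other.)

For the rest of this section $\xi=(\xi_1,\xi_2)$ is given by
(\ref{xi}). Define $\Psi:\R^2\to\C$ by $\Psi(x,y)=e(y)\nh(-x)$.

\begin{lemma}\label{lem:sand}
There are a countable group $C\subset\C^*$ and a number
$\alpha\in K\setminus\{0\}$ such that
\[
\Fb\subset\{0\}\cup C\cdot\Psi(V(\xi)),\qquad
\Psi(\La(\alpha\xi))\subset C\cdot\Fb.
\]
\end{lemma}

\begin{proof}
For $z\in\mathcal Z$ we have $(z,u_1z)=\alpha_z\xi$, where
$\alpha_z=z(u_2-u_1)$ lies in $K$ by Lemma~\ref{lem:ray}. In
particular, $\mathcal Z$ is countable. Let $C$ be generated by the
limit points of the sequences $e(-u_1\theta^nz)\nh(\theta^nz)$,
$z\in\mathcal Z$. By the same lemma, $C$ is countable.

Every element of $\Gamma_z$ has the form $(c\,e(y),x)$ with $c\in C$
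and $(x,y)\in E(\alpha_z\xi)$. Together with (\ref{V}) and
Proposition~\ref{formula}, this gives the first inclusion.

Moreover, every $(x,y)\in E(\alpha_z\xi)$ arises in this way from some
element of $\Gamma_z$. Fix $z\in\mathcal Z$, put $\alpha=\alpha_z$, and
note that $-z\in\mathcal Z$. Modulo $\Z^2$, any
$(x,y)\in\La(\alpha\xi)$ is a finite sum of points of $E(\alpha\xi)$
and $E(-\alpha\xi)$. So $(c\,e(y),x\bmod1)\in\Gamma$ for some $c\in C$,
and $c\,\Psi(x,y)\in\Fb$.
\end{proof}

\begin{prop}\label{compare}
The set $\Fb$ is countable if and only if $V(\xi)$ is, and
$\dimh\Fb=\dimh V(\xi)$. If $V(\xi)$ is Lebesgue null, then so is
$\Fb$. Otherwise $\Fb$ has non-empty interior.
\end{prop}

\begin{proof}
The map $\Psi$ is Lipschitz. By the first inclusion of
Lemma~\ref{lem:sand}, $\dimh\Fb\le\dimh V(\xi)$, and $\Fb$ is countable
or null whenever $V(\xi)$ is.

Let $\La=\La(\alpha\xi)$, whose span over $\Q$ is $V(\xi)$. The
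function $|\nh|^2$ is even, analytic and non-constant, so its critical
points form a discrete set $\Xi$. Outside $\Xi\times\R$ the map $\Psi$
is a local diffeomorphism, because $\partial_y\Psi=2\pi i\Psi$ and
$\partial_x|\Psi|^2\ne0$. Also $\Psi(0,y)=e(y)$. Therefore
\[
\La'=\bigl(\La\setminus(\Xi\times\R)\bigr)\cup
\bigl(\La\cap(\{0\}\times\R)\bigr)
\]
is a countable union of sets on which $\Psi$ is bi-Lipschitz. The
intersection of the group $\La$ with a vertical line is either empty or
a translate of $\La\cap(\{0\}\times\R)$. So countably many translates
of $\La'$ cover $\La$. Hence $\dimh\Psi(\La)=\dimh\La$, and $\Psi(\La)$
is uncountable if $\La$ is. The second inclusion of
Lemma~\ref{lem:sand} now gives the first two assertions.

Finally, if $V(\xi)$ is not null, then $\La=\R^2$. Countably many sets
$c\Fb$ then cover a non-empty open set, and Baire's theorem applies.
\end{proof}

The set $E(\xi)$ lies in $E(\xi_1)\times E(\xi_2)$ and projects onto
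both factors. So Proposition~\ref{compare} proves parts (i) and (iii)
of Theorem~\ref{main}.

\section{Proof of the dimension formula}\label{sec:dim}

It remains to compute $\dimh V(\xi)$. The model case is that of an
integer $\theta$ and $\xi\in\R$. Then $E(\xi)$ is a closed subset of
$S^1$ invariant under multiplication by $\theta$. By a theorem of
Lindenstrauss, Meiri and Peres \cite[Corollary~1.2]{LMP}, if it has
positive dimension, then the dimensions of its iterated sumsets tend
to $1$. We need a version for vectors which also accounts for the
conjugates of $\theta$. Throughout, $\sigma$ is the left shift,
$(\sigma\om)_j=\om_{j+1}$.

\subsection{Groups generated by stationary series}
The proof of the next lemma uses the central limit theorem at each
scale, as in Hochman \cite{Ho}. The scales are then combined in the
spirit of the local entropy averages of Hochman and Shmerkin \cite{HS}.

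Let $\mathcal D\subset\R^k$ be finite, and let
$\Om\subset\mathcal D^{\Z}$ be a non-empty closed set with
$\sigma\Om=\Om$. Let $A$ be an invertible linear map of $\R^k$ with
Euclidean operator norm $a<1$. Put
\[
Y(\om)=\sum_{j\ge0}A^j\om_j,
\]
and call $(\om_j)_{j<0}$ the {\em past} of $\om$. Given an invariant
probability measure $\PP$ on $\Om$, call an $\R$-linear map
$\ell:\R^k\to\C$ {\em $\PP$-predictable} if $\ell(Y)$ agrees
$\PP$-a.e.\ with a measurable function of the past.

\begin{lemma}\label{lem:clt}
Suppose that no $\ell\ne0$ with $\ell\circ A\in\C\ell$ is
$\PP$-predictable for all invariant $\PP$ simultaneously. Let $G$ be
the group generated by the differences $Y(\om)-Y(\om')$, where
$\om,\om'\in\Om$ have the same past. Then $\dimh G=k$.
\end{lemma}

\begin{proof}
The $\PP$-predictable maps form a complex vector space
$\mathcal L_\PP$. It is invariant under $\ell\mapsto\ell\circ A$,
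because $AY(\sigma\om)=Y(\om)-\om_0$. Choose $\PP$ for which its
dimension is least. Since
$\mathcal L_{(\PP+\PP')/2}\subset\mathcal L_\PP\cap\mathcal L_{\PP'}$,
we have $\mathcal L_\PP\subset\mathcal L_{\PP'}$ for every invariant
$\PP'$. By hypothesis $\mathcal L_\PP$ contains no eigenvector, so
$\mathcal L_\PP=\{0\}$.

Let $\Bk_n$ be the $\sigma$-algebra generated by the coordinates with
index less than $n$. By the above, the bounded random vector
$U=Y-\EE(Y|\Bk_0)$ has a non-singular covariance matrix. By
stationarity, $Y-\EE(Y|\Bk_n)=A^nU\circ\sigma^n$.

We pass to $M$ independent copies $\om=(\om^1,\dots,\om^M)$, keeping
the notation $\PP,\sigma,\Bk_n$ for the product. For an integer
$L\ge1$ put $Q=A^L$, $\tau=\sigma^L$ and
\[
Z=M^{-1/2}\sum_{i=1}^MU(\om^i),\qquad Z_n=\EE(Z|\Bk_{nL}).
\]
Then
\begin{equation}\label{mart}
Z-Z_n=Q^nZ\circ\tau^n,\qquad Z_{n+1}-Z_n=Q^nZ_1\circ\tau^n.
\end{equation}

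Fix $0<\e<1/2$. By Chebyshev's inequality there is a closed ball $B$
centered at $0$ such that $\PP(Z\notin B)<\e$ for every $M$. As
$L\to\infty$, the covariance of $U'=U-QU\circ\tau$ tends to that of
$U$. So for all large $L$ the centered Gaussian law with the covariance
of $U'$ has density at most $c_0$, where $c_0$ does not depend on $L$.
Put $c_1=1+c_0\operatorname{vol}(2B)$, and take $L$ so large that also
$c_1|\det Q|\le1$.

We have $Z_1=M^{-1/2}\sum U'(\om^i)$. Given the pasts, the summands are
independent, centered and uniformly bounded. By the strong law of large
numbers, the average of their conditional covariances tends to the
covariance of $U'$ for almost every sequence of pasts. By Lindeberg's
theorem the conditional law of $Z_1$ then tends weakly to the Gaussian
law above, and the convergence is uniform on the translates of a fixed
ellipsoid. So we can fix $M$ such that the event
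\[
F=\Bigl\{\sup_{x\in\R^k}\PP(Z_1\in x+2QB\,|\,\Bk_0)\le
c_1|\det Q|\Bigr\}\in\Bk_0
\]
has probability greater than $1-\e$.

Call $j\ge0$ {\em good} for $\om$ if $\tau^j\om\in F$ and
$Z(\tau^{j+1}\om)\in B$. By Birkhoff's theorem the good indices have a
density almost surely, and its expectation exceeds $1-2\e$. Hence there
are $n_0$ and an event $\Om'$ of positive probability on which, for all
$n\ge n_0$, at least $(1-2\e)n$ of the indices $j<n$ are good.

Fix $x\in\Q^k$ and $n\ge n_0$, and consider the events
\[
F_j=\{\tau^j\om\in F,\ Z_{j+1}\in x+2Q^{j+1}B\}\in\Bk_{(j+1)L}.
\]
The second identity in (\ref{mart}) gives
$\PP(F_j|\Bk_{jL})\le c_1|\det Q|$. The first one, together with
$QB\subset B$, shows that $F_j$ occurs whenever $Z\in x+Q^nB$ and $j<n$
is good. Summing over the possible sets of good indices, we obtain,
almost surely,
\begin{equation}\label{mass}
\PP\bigl(\Om'\cap\{Z\in x+Q^nB\}\,\big|\,\Bk_0\bigr)
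\le(2c_1)^n|\det Q|^{(1-2\e)n}.
\end{equation}

Fix pasts for which (\ref{mass}) holds for all such $x$ and $n$, and
for which $\Om'$ has positive conditional probability. Restrict the
conditional measure to $\Om'$ and push it forward by $Z$. The result is
a non-zero measure carried by a translate of $M^{-1/2}G$. A ball of
radius $a^{nL}$ can be covered by $O(a^{nLk}|\det Q|^{-n})$ sets
$x+Q^nB$ with $x\in\Q^k$, because the norm of $Q^n$ is at most
$a^{nL}$. So the measure of this ball is
$O\bigl(a^{nLk}(2c_1)^n|\det A|^{-2\e nL}\bigr)$. By the mass
distribution principle,
\[
\dimh G\ge k-\frac{L^{-1}\log(2c_1)+2\e\log(1/|\det A|)}{\log(1/a)}.
\]
Let first $L\to\infty$ and then $\e\to0$.
\end{proof}

\subsection{The group generated by an orbit}

\begin{prop}\label{full}
Let $d\in\{1,2\}$, and suppose that the coordinates of $\xi\in\R^d$ are
linearly independent over $K$ in $\R/\Nt$. Then
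\[
\dimh\La(\xi,\theta\xi,\dots,\theta^{m-1}\xi)=dm.
\]
\end{prop}

\begin{proof}
Let $X\subset([0,1]^d)^{\Z}$ be the set of limit points, as
$n\to+\infty$, of the sequences of fractional parts
$(\{\theta^{n+j}\xi\})_{j\in\Z}$. It is compact, and $\sigma X=X$. Let
$g$ be the minimal polynomial of $\theta$. For each root $\beta$ of $g$
put $g_\beta(t)=g(t)/(t-\beta)$. With $x\in X$ we associate the
sequences
\[
D=g(\sigma)x,\qquad y^\beta=g_\beta(\sigma)x.
\]
The {\em digits} $D_j$ are continuous functions on $X$ with values in a
finite subset of $\Z^d$. The sequence $y^\beta$ is bounded and
satisfies $y^\beta_{j+1}=\beta y^\beta_j+D_j$, so
\begin{equation}\label{y}
y_0^\theta=-\sum_{j\ge0}\theta^{-j-1}D_j,\qquad
y_0^\beta=\sum_{j\ge0}\beta^jD_{-1-j}\quad(\beta\ne\theta).
\end{equation}

Put $Y^+=y_0^\theta$ and $Y^-=(y_0^\beta)_{\beta\ne\theta}$. The vector
$Y^-$ lies in the real subspace of $(\C^d)^{m-1}$ on which complex
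conjugate roots have complex conjugate coordinates. We identify this
subspace with $\R^{d(m-1)}$. The $g_\beta$ form a basis of the
polynomials of degree less than $m$. Hence
$(x_0,\dots,x_{m-1})\mapsto(Y^+,Y^-)$ is a linear isomorphism of
$\R^{dm}$. In particular, $D$ determines $x$. The same computation
applies to any bounded real sequence $v$, and gives
\begin{equation}\label{inv}
|v_n|\le\mathrm{const}\cdot\sum_{j\in\Z}\rho^{|j|}\,
|(g(\sigma)v)_{n+j}|.
\end{equation}

By (\ref{y}), both $Y^+$ and $Y^-$ are series of the kind considered in
Lemma~\ref{lem:clt}. For $Y^+$ we take $A=\theta^{-1}$. For $Y^-$ we
reverse time and let $A$ multiply the coordinate indexed by $\beta$ by
$\beta$. (If $m=1$, there is no $Y^-$.) Let $G^+$ and $G^-$ be the
corresponding groups. Points with the same $(D_j)_{j<0}$ have the same
$Y^-$, and points with the same $(D_j)_{j\ge0}$ have the same $Y^+$. So
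in the coordinates $(Y^+,Y^-)$ the group
$\La(\xi,\dots,\theta^{m-1}\xi)$ contains $G^+\times G^-$. Since
$\dimh(G^+\times G^-)\ge\dimh G^++\dimh G^-$, it is enough to verify
the hypothesis of Lemma~\ref{lem:clt} for $Y^+$ and $Y^-$.

Suppose that it fails. The roots of $g$ are distinct, so an
eigenfunctional involves only one of them. Thus there are a root
$\beta$ and a non-zero complex linear form $\ell$ on $\C^d$ with the
following property. For every invariant measure on $X$, the variable
\[
\chi=\ell(y^\beta_0)
\]
agrees a.e.\ both with a function of $(D_j)_{j<0}$ and with a function
of $(D_j)_{j\ge0}$. We derive a contradiction in four steps. Put
\[
S_n(t)=\sum_{j=0}^{n-1}D_jt^{n-1-j},\qquad\text{so that}\quad
\ell(S_n(\beta))=\chi\circ\sigma^n-\beta^n\chi.
\]

\smallskip\noindent\textbf{Step 1: separation.}
Let $\mathcal P_n\subset\Z[\beta]^d$ be the set of differences of two
values of $S_n(\beta)$. We claim that there is $q\in\Z[t]^d$ with
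$q(\beta)\ne0$ such that, for infinitely many $n$,
\begin{equation}\label{sep}
v\in\mathcal P_n,\quad|\ell(v)|<\theta^{-2mn}
\quad\Longrightarrow\quad q(\beta)\cdot v=0.
\end{equation}
As in Garsia's lemma \cite{Ga}, we use that the norm of a non-zero
algebraic integer is at least $1$ in modulus. All conjugates of the
coordinates of $v\in\mathcal P_n$ are $O(\theta^n)$.

If $\ell$ is proportional to a form $v\mapsto q(\beta)\cdot v$ with
$q\in\Z[t]^d$, then its non-zero values on $\mathcal P_n$ have modulus
at least $\mathrm{const}\cdot\theta^{-(m-1)n}$. So (\ref{sep}) holds
for all large $n$.

Otherwise $d=2$ and $\ell(v)$ is proportional to $v_1-\gamma v_2$ with
$\gamma\notin\Q(\beta)$. Take $q=(1,0)$. If the claim fails, then for
every large $n$ there is a non-zero $v^{(n)}\in\mathcal P_n$ with
$|\ell(v^{(n)})|<\theta^{-2mn}$. The determinant of $v^{(n)}$ and
$v^{(n+1)}$ is $O(\theta^{n-2mn})$, and its other conjugates are
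$O(\theta^{2n})$. Its norm is thus $O(\theta^{-n})$, so it vanishes for
large $n$. Consequently, from some point on, all the $v^{(n)}$ lie on
one line defined over $\Q(\beta)$. The form $\ell$ does not vanish on
this line, so
$|\ell(v^{(n)})|=\mathrm{const}\cdot|v^{(n)}|
\ge\mathrm{const}\cdot\theta^{-(m-1)n}$. This contradiction proves the
claim.

Put $R_n=q(\theta)\cdot S_n(\theta)$. By Galois conjugation,
$q(\theta)\ne0$, and $R_n$ and $q(\beta)\cdot S_n(\beta)$ determine
each other.

\smallskip\noindent\textbf{Step 2: entropy.}
Let $H$ denote Shannon entropy and $I$ mutual information. We show that
$\liminf H(R_n)/n=0$ for every invariant measure on $X$.

Let $\chi_n$ be the square of the grid of mesh $\rho^n$ in $\C$ which
contains $\chi$. Suppose first that $\beta=\theta$. By (\ref{y}), the
digits $D_0,\dots,D_{n-1}$ leave boundedly many possibilities for
$\chi_n$. On the other hand, $\chi_n$ is a.e.\ a function of
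$(D_j)_{j<0}$. If $h$ is the entropy of the digit process, then
\begin{align*}
H(\chi_n)&\le I\bigl(D_0,\dots,D_{n-1};(D_j)_{j<0}\bigr)+O(1)\\
&=H(D_0,\dots,D_{n-1})-nh+O(1)=o(n).
\end{align*}
For $\beta\ne\theta$ the same argument works with time reversed.

Fix an integer $L$ with $\rho^L<\theta^{-2m-1}$. The pair
$(\chi_{Ln},\chi_{Ln}\circ\sigma^n)$ determines $\ell(S_n(\beta))$ up
to an error $O(\theta^n\rho^{Ln})$. So it determines $R_n$ for all
large $n$ satisfying (\ref{sep}). For these $n$ we have
$H(R_n)\le2H(\chi_{Ln})=o(n)$.

\smallskip\noindent\textbf{Step 3: counting.}
We show that the number $N_n$ of values of $R_n$ on $X$ is $e^{o(n)}$.
The argument is that of Misiurewicz \cite{Mi} for the variational
principle.

Suppose that $\log N_n\ge cn$ for some $c>0$ and infinitely many $n$.
Let $\PP_n$ be the uniform measure on $N_n$ points with distinct values
of $R_n$, and let $\PP_n'$ be the average of its images under
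$\sigma^j$, $0\le j<n$. Fix $k\ge1$, and note that
$R_{j+k}=\theta^kR_j+R_k\circ\sigma^j$. Thus $R_n$ is determined by the
variables $R_k\circ\sigma^j$ with $0\le j<n$ in any one residue class
modulo $k$, together with at most $2k$ digits. Summing over the residue
classes and using the concavity of entropy, we get
\[
k\log N_n\le\sum_{j=0}^{n-1}H_{\PP_n}(R_k\circ\sigma^j)+O(k^2)
\le nH_{\PP'_n}(R_k)+O(k^2).
\]
A weak limit point of $\PP_n'$ along the chosen $n$ is invariant. As
$R_k$ is locally constant, this measure satisfies $H(R_k)\ge ck$ for
all $k$, contrary to Step~2.

\smallskip\noindent\textbf{Step 4: conclusion.}
Suppose that $x,x'\in X$, with digits $D,D'$, have the same value of
$R_{2n}$. Put $v=q(\sigma)\cdot(x-x')$ and write $g(\sigma)v=b+b'$,
where
\[
b=q(\sigma)\cdot\bigl((D-D')\mathbf 1_{[0,2n)}\bigr).
\]
The sequence $b'$ is bounded independently of $n,x,x'$, and it vanishes
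on $[0,2n-\deg q)$. The sequence $b$ is integer valued and finitely
supported, and
\[
\sum_jb_j\theta^{-j}=\theta^{1-2n}\bigl(R_{2n}(x)-R_{2n}(x')\bigr)=0.
\]
Hence $g$ divides $\sum b_jt^{-j}$ in $\Z[t,t^{-1}]$. This means that
$b=g(\sigma)v'$ for a finitely supported integer sequence $v'$.
Applying (\ref{inv}) to $v-v'$, we obtain $\|v_n\|=O(\rho^n)$.

Let $\eta=q(\theta)\cdot\xi$. Every point of $E(\eta)$ equals
$(q(\sigma)\cdot x)_n\bmod1$ for some $x\in X$. So $E(\eta)$ is covered
by $N_{2n}=e^{o(n)}$ arcs of length $O(\rho^n)$, and $\eta\in\Nt$.
Since $q(\theta)\ne0$, this contradicts the assumption on $\xi$.
\end{proof}

A surjective linear map takes sets of full Hausdorff dimension to sets
of full Hausdorff dimension. Therefore, by (\ref{V}), the hypothesis of
Proposition~\ref{full} implies
\begin{equation}\label{fullV}
\dimh V(\xi)=d.
\end{equation}

\subsection{Proof of Theorem~\ref{main}~(ii)}
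Let $\xi=(\xi_1,\xi_2)$, and let $k$ be the dimension of the $\Q$-span
of $\xi_1,\xi_2$ in $\R/\Nt$. By Proposition~\ref{compare}, we have to
show that $\dimh V(\xi)=k$. For $\eta\in\Nt$ the set $V(\eta)$ is a
countable union of sets of upper box dimension zero. So, by the product
inequality \cite[Chapter~7]{Fa},
\begin{equation}\label{prod}
\dimh(S\times V(\eta))=\dimh S
\end{equation}
for every subset $S$ of a Euclidean space.

If $k=0$, apply (\ref{prod}) to
$V(\xi)\subset V(\xi_1)\times V(\xi_2)$.

If $k=1$, choose $J\in GL_2(\Q)$ such that $J\xi=(\eta',\eta)$ with
$\eta'\notin\Nt$ and $\eta\in\Nt$. The set $V(J\xi)=JV(\xi)$ lies in
$\R\times V(\eta)$ and projects onto $V(\eta')$. By (\ref{prod}) and
(\ref{fullV}), its dimension is $1$.

Let $k=2$. If $\xi_1,\xi_2$ are independent over $K$ in $\R/\Nt$, then
(\ref{fullV}) applies. Otherwise $\xi_2=\alpha\xi_1+\eta$, where
$\xi_1\notin\Nt$, $\eta\in\Nt$ and $\alpha\in K\setminus\Q$. The vector
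$(\xi_1,\alpha\xi_1)$ is then the image of
$(\xi_1,\theta\xi_1,\dots,\theta^{m-1}\xi_1)$ under a rational matrix
of rank $2$. By Proposition~\ref{full} with $d=1$, and by (\ref{V}),
$\dimh V(\xi_1,\alpha\xi_1)=2$. Finally,
\[
V(\xi_1,\alpha\xi_1)\subset V(\xi)+(\Q\times V(\eta)),
\]
so $\dimh V(\xi)=2$ by (\ref{prod}). This completes the proof of
Theorem~\ref{main}. \qed

\section{Proofs of other results}\label{sec:other}

\subsection{Proof of Corollary~\ref{cor}}
We may assume that $\nu$ is not Rajchman. By (\ref{lattice}), the field
generated by the $\lambda_i$ is $K$. Put
\[
\varphi(x)=\xi_1x-\xi_2=\frac{x-u_1}{u_2-u_1}.
\]
Since $\mathcal Z\ne\emptyset$, Lemma~\ref{lem:ray} gives
$\varphi(u_i)\in K$. So the maps $\varphi\circ f_i\circ\varphi^{-1}$
have coefficients in $K$.

Let $a<b$ be the extreme points of the support. Each of them is the
image of $a$ or $b$ under some $f_i$. Hence $(\varphi(a),\varphi(b))$
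is the unique fixed point of an affine map of $\R^2$ which is defined
over $K$ and contracts the maximum norm. It follows that
$\varphi(a),\varphi(b)\in K$. As $a,b\in K$, we get
$\xi_1,\xi_2\in K\subset\Ct$. Now apply Theorem~\ref{main}~(i) and
Sarnak's theorem. \qed

\subsection{Proof of Theorem~\ref{bern}}
We have $\Sigma_r=\Fb$, where $\nu$ is defined by the maps
$x/\theta\mp r$ with equal weights. This measure is not Rajchman; see
\cite{Er} and \cite[Section~2]{SS}. Here
$\xi_1=(\theta-1)/(2\theta r)$ and $\xi_2=-1/2$, so (i) and (ii) follow
from Theorem~\ref{main}.

For (iii) we take moduli in Lemma~\ref{lem:sand}, noting that
$\Sigma_r\subset\R$, $|\Psi(x,y)|=|\nh(x)|$ and $V(\xi_1)=V(1/r)$. If
$E(1/r)$ does not generate $S^1$, then $V(\xi_1)$ is null. So is its
image under the Lipschitz function $|\nh|$, and hence so is $\Sigma_r$.
If $E(1/r)$ generates $S^1$, then $\La(\alpha\xi)$ projects onto
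$\La(\alpha\xi_1)=\R$. The range of $|\nh|$, which is a non-degenerate
interval, is then covered by the countably many closed sets
$\pm|c|\Sigma_r$, $c\in C$. By Baire's theorem, $\Sigma_r$ contains an
interval. \qed

\subsection{Proof of Theorem~\ref{size}}
If $\xi\notin\Nt$, then $V(\xi)$ is uncountable by (\ref{fullV}). Hence
$\Ct\subset\Nt$.

To construct examples, put $h_j=\theta^j$ for $j<0$ and
$h_j=-\sum_{\beta\ne\theta}\beta^j$ for $j\ge0$. Then
$h_j=\theta^j\bmod1$ and $h_j=O(\rho^{|j|})$. Let
$\xi=\sum_{k\ge1}\e_k\theta^{-k}$ with bounded integers $\e_k$. Extend
the sequence $\e$ by zeros to the left, and let $\Om$ be the set of
limit points of $\sigma^n\e$ as $n\to+\infty$. Then
\begin{equation}\label{code}
E(\xi)=\pi(\Om)\bmod1,\qquad\text{where}\quad
\pi(\om)=\sum_{j\in\Z}\om_jh_{-j}.
\end{equation}

Fix $L$ with $\theta^L>2$, and consider sequences $\e$ of zeros and
ones supported on $L\Z$. Distinct sequences give distinct $\xi$. If the
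gaps between consecutive ones tend to infinity, then every element of
$\Om$ has at most one non-zero entry, and $\xi\in\Ct$. So $\Ct$ has the
cardinality of the continuum, and in particular $\Ct\ne K$.

Next, let $(\e_{Lk})_{k\ge1}$ be a Sturmian sequence. Then $\Om$ has
$O(n)$ blocks of length $n$. So $E(\xi)$ is covered by $O(n)$ arcs of
length $O(\rho^n)$, and $\xi\in\Nt$. Write
$g_\theta(t)=\sum_{i<m}c_it^i$. The sum $\sum_ic_ih_{i-j}$ vanishes for
$j\le0$ and equals $g'(\theta)\theta^{-j}$ for $j\ge m$. Thus
$\sum_ic_i\pi(\sigma^i\om)$ differs from
$g'(\theta)\sum_{j\ge m}\om_j\theta^{-j}$ by a term with finitely many
possible values. The last series takes uncountably many values on
$\Om$, since a one-sided Sturmian shift is uncountable. Therefore
$\pi(\Om)$ is uncountable, and $\xi\notin\Ct$.

It remains to show that $\dimh\Nt=0$. Let $\xi\in\Nt$ and $\delta>0$,
and put $y_n=\sum_ic_i\{\theta^{n+i}\xi\}$. The limit points of this
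bounded sequence form a set of upper box dimension zero. So for every
large $L$ there is $n_0$ such that the $y_n$ with $n\ge n_0$ are
covered by at most $\theta^{\delta L}$ intervals of length
$\theta^{-L}$.

The numbers $y_{n+1}-\theta y_n$ are bounded integers. Hence
$s_n=\theta^Ly_n-y_{n+L}$ lies in $\Z[\theta]$, and its other
conjugates are bounded independently of $n$ and $L$. Taking norms, we
see that distinct values of $s_n$ are separated by a positive constant
independent of $L$. Since $s_n=\theta^Ly_n+O(1)$, there are
$O(\theta^{\delta L})$ such values with $n\ge n_0$. Consequently, for
large $L$ the number
\[
y_{n_0}=\sum_{k\ge0}s_{n_0+kL}\,\theta^{-(k+1)L}
\]
belongs to a self-similar set of dimension at most $2\delta$, with
ratio $\theta^{-L}$ and digits in $\Z[\theta]$. There are only
countably many such sets, and
$y_{n_0}\in g'(\theta)\theta^{n_0}\xi+\Z[\theta]$. It follows that
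$\dimh\Nt\le2\delta$. \qed

\section{Concluding remarks}

\noindent\textbf{1.} Theorem~\ref{main} also covers the translated
Bernoulli convolutions, whose coefficients are
$\widehat{\mu_\theta}(rn)e(\gamma n)$. For these,
$\xi_1=(\theta-1)/(2\theta r)$ and $\xi_2=\gamma\xi_1-1/2$. So for a
Pisot number $\theta\ne2$ the spectrum is countable if and only if both
$1/r$ and $\gamma/r$ lie in $\Ct$. The cases treated in
\cite[Section~5]{SS} are those with $r\in\Q(\theta)$ and $\gamma$
either in $\Q(\theta)$ or Lebesgue typical. Note also that if
$\gamma\in\Q(\theta)$ is irrational, then the spectrum has dimension
$0$ for $1/r\in\Nt$ and dimension $2$ for every other $r$.

\medskip\noindent\textbf{2.} The conditions in parts (ii) and (iii) of
Theorem~\ref{bern} are in general different. Invariant subsets of the
circle of positive dimension whose iterated sumsets are all null go
back to Furstenberg \cite{Fu}; see \cite[Section~1.1]{LMP}. A direct
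construction gives the following.

\begin{prop}
Let the Pisot number $\theta\ne2$ be an integer or a quadratic unit.
Then the set of $r$ for which $\Sigma_r$ has dimension one but zero
length has Hausdorff dimension one.
\end{prop}

\begin{proof}
Given $\delta>0$, choose primes $q_1<q_2<\cdots$ with
$\sum i/q_i<\delta$. The set
\[
F=\{kq_i+j:i,k\ge1,\ 0\le j<i\}
\]
has at most $\delta n$ elements in $[1,n]$. Consider the numbers
$\sum_{k\ge1}\e_k\theta^{-k}$ with integer digits $0\le\e_k<\theta$.
Let $S$ be the set of those whose digits vanish on $F$, and $S'$ the
set of those whose digits vanish off $F$. Then $S+S'\supset[0,1)$, and
$S'$ has upper box dimension $O(\delta)$. So $\dimh S\ge1-O(\delta)$.
By Theorems~\ref{bern} and~\ref{size}, it suffices to show that
$\La(\xi)$ is null for every $\xi\in S$.

We use (\ref{code}). For every $i$, each $\om\in\Om$ has blocks of $i$
zeros starting at all the points of some residue class modulo $q_i$.
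Either $\theta$ has no other conjugate, or its conjugate is
$\pm1/\theta$. So $\pi(\om)$ is a sum of at most two series in
non-negative powers of $1/\theta$, and their digits have the same
periodic blocks of zeros.

An element $x\in\La(\xi)$ is therefore an integer plus a signed sum of
finitely many such series. Given $L$, assign to these series distinct
primes $q_i$ with $i>2L$. By the Chinese remainder theorem, all their
digits vanish on $[n-L,n+L]$ for every $n$ in some infinite arithmetic
progression. Along this progression $\|\theta^nx\|=O(\rho^L)$, with a
constant independent of $L$. For large $L$ this is less than $1/4$. But
for a.e.\ $x$ the sequence $\theta^nx$ is dense modulo one along every
arithmetic progression \cite[Chapter~1, Section~4]{KN}. Hence
$\La(\xi)$ is null.
\end{proof}

For these $\theta$, then, the exceptional null set in
\cite[Theorem~1.3~(ii)]{SS} has full dimension. For the other Pisot
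numbers we do not know whether $\Sigma_r$ can have dimension one
without containing an interval.

\end{document}
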